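\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Index-one capillary minimal surfaces via the Gauss map]{Index-one
capillary minimal surfaces in \(\mathbb R^3_+\)\\ via the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Lu's theorem that catenoid truncations and
capillary hairpins are the only complete, properly embedded capillary
minimal surfaces of Morse index one in \(\mathbb R^3_+\).
We fill the boundary circles with discs and use meromorphic functions on
the resulting closed surface to vary the Gauss map. This forces the Gauss
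map to be injective. The argument applies to immersed surfaces and also
improves Lu's lower bound for the index.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, \(X:M^2\to\mathbb R^3_+=\{x_3\ge0\}\) is a connected,
complete, two-sided minimal immersion with unit normal \(\nu\) and
nonempty boundary. We assume that it is capillary with contact angle
\(\theta\in(0,\pi)\), so that \(x_3=0\) and \(\nu_3=\cos\theta\) on
\(\partial M\). With \(h(Y,Z)=\langle\bar\nabla_Y\nu,Z\rangle\) the second
fundamental form and \(\mu\) the outward unit conormal, the second
variation is
\[
 Q(f)=\int_M\bigl(|\nabla f|^2-|h|^2f^2\bigr)\,dA
      -\int_{\partial M}qf^2\,ds,\qquad q=\cot\theta\,h(\mu,\mu).
\]
The index \(\Ind_\theta(M)\) is the supremum of the dimensions of
subspaces of \(C_c^\infty(M)\) on which \(Q\) is negative definite.
Test functions need not vanish on \(\partial M\).

A \emph{catenoid truncation} is the part in \(\mathbb R^3_+\) of a
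catenoid with vertical axis. For \(-1<c<1\), \(s\in\mathbb R\) and
\(|t|\le\frac\pi2\), put
\begin{equation}\label{hairpin}
 X_c(s,t)=\bigl(s+c\sinh s\cos t,\ ct+\cosh s\sin t,\
                \sqrt{1-c^2}\cosh s\cos t\bigr).
\end{equation}
The \emph{capillary hairpin} is \(X_c\) with \(c=|\cos\theta|\). This
parametrization is due to Chodosh; see \cite[Section 1]{Lu26}.

\begin{theo}\label{classification}
Suppose that \(\Ind_\theta(M)=1\). After a dilation and a rigid motion
of \(\mathbb R^3_+\), the following hold.
\begin{enumerate}
\item If \(\partial M\) is compact, then \(X\) embeds \(M\) as a
catenoid truncation.
\item If \(\partial M\) is noncompact, then \(X\) is a reparametrization
of \(X_c\) with \(c=\pm\cos\theta\). If moreover \(X\) is injective,
then \(M\) is the capillary hairpin.
\end{enumerate}
\end{theo}

For proper embeddings this is the classification of
Lu~\cite[Theorem 1]{Lu26}, and our purpose is to prove it more simply.
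Lu also extends it to dimensions \(3\le n\le6\) under volume growth and
angle hypotheses. Our method is two-dimensional, and we do not treat
that extension.

A surface of finite index is conformally a compact bordered Riemann
surface \(\overline M\) with finitely many punctures, its ends. Let \(g\)
be the genus of \(\overline M\) and \(b\) the number of its boundary
circles. Let \(e_i\) and \(e_b\) count the interior and boundary
punctures. The proof has the following by-product, which raises the
right side of \cite[Lemma 2]{Lu26} by \(b\).

\begin{theo}\label{bound}
If \(M\) is nonflat and has finite index, then
\[
 3\Ind_\theta(M)\ge2g+2b+4e_i+2e_b-3.
\]
\end{theo}

Complete two-sided minimal surfaces of index one without boundary were
classified by L\'opez--Ros~\cite{LR89}, and we follow their plan of
bounding the degree of the Gauss map. Higher-dimensional results are due
to Chodosh--Gianocca~\cite{CG26} and, for free boundary in a half-space,
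to Li~\cite{Li26}. Index bounds from harmonic one-forms go back to
Ros~\cite{Ros06}, and Chodosh--M\'aximo~\cite{CM23} allowed the forms to
have higher-order poles at the ends. The versions for surfaces with
boundary in \cite{BM26,CMS26,Lu26} use forms that annihilate the conormal.

\medskip
\noindent\textbf{Strategy and proof outline.}
Let \(G\) be the stereographic Gauss map, and let \(d\) be the total
number of its zeros and poles. We attach discs to \(\overline M\) to get
a closed Riemann surface of genus \(g\). A meromorphic function \(\phi\)
on it, with poles allowed at those \(d\) points, gives a variation
\(e^{\epsilon\phi}G\) of the Gauss map. The components of the velocity
\(V\) satisfy
\[
 \sum_{j=1}^3Q(V_j)=-\sin^2\theta\int_{\text{discs}}|\nabla\phi|^2\,dA.
\]
So every nonconstant \(\phi\) is strictly destabilizing, and Riemann's
inequality gives \(d\le g+1\) when the index is one. Counting the critical
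points of the height gives \(d\ge2g+b\). Hence \(\overline M\) is a disc
on which \(G\) is a coordinate, and \(X\) can be written down.

The fields \(V\) are dual to harmonic one-forms, so they are test fields
of Ros's type. Attaching discs is familiar from the Hersch-type arguments
of Ros--Vergasta~\cite{RV95} and Chen--Fraser--Pang~\cite{CFP15}. Our
contribution is to combine the two: holomorphic extension of \(\phi\)
over the discs replaces the boundary condition on the form.

The bound in \cite{Lu26} leaves open the case \(b=2\). The argument there
goes on to use the L\'opez--Ros deformation, Schoen's two-end
theorem~\cite{Schoen83}, a second instability criterion, and the turning
of the embedded boundary curves. We need none of these. We also do
without Ros's analysis of the equality case, the monotonicity formula,
and the description of the ends as graphs. The compactification and the
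last step with two Poisson kernels follow \cite{Lu26} and are proved
again here. Beyond textbook facts, we quote only the finite-index theorem
of Hong--Saturnino~\cite{HS23}, which is also Lu's starting point.

\medskip
\noindent\textbf{Organization of this paper.}
Section~\ref{sec:prelim} fixes notation. Both theorems are proved in
Section~\ref{sec:proof}, and Appendix~\ref{sec:ends} extends the
Weierstrass data across the ends.

\section{Preliminaries}\label{sec:prelim}

The height \(x_3\) is harmonic and nonnegative, vanishes on
\(\partial M\), and satisfies \(|\nabla x_3|^2=1-\nu_3^2\). Therefore
\(\nabla x_3=-\sin\theta\,\mu\) on \(\partial M\), and \(x_3>0\) in the
interior. From \(\partial_\mu\nu_3=h(\mu,\nabla x_3)\) we get
\begin{equation}\label{boundary}
 \partial_\mu x_3=-\sin\theta,\qquad
 \partial_\mu(1-\nu_3^2)=2q\sin^2\theta\qquad\text{on }\partial M.
\end{equation}
Thus
\begin{equation}\label{conformal-Q}
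 Q(f)=\int_M\bigl(|\nabla f|^2-|\nabla\nu|^2f^2\bigr)\,dA
 -\frac1{2\sin^2\theta}\int_{\partial M}f^2\,\partial_\mu(1-\nu_3^2)\,ds,
\end{equation}
and this expression is the same in every conformal metric.

Orient \(M\) by \(\nu\) and write \(\nu=\sigma\circ G\), where
\[
 \sigma(w)=\frac{(2\re w,\ 2\im w,\ |w|^2-1)}{1+|w|^2}.
\]
Then \(G\) is meromorphic, and \(|G|=k:=\cot\frac\theta2\) on
\(\partial M\). With \(\omega=2\partial x_3\), the Weierstrass
representation reads
\begin{equation}\label{weierstrass}
 dX=\re\Phi,\qquad
 \Phi=\Bigl(\tfrac12(G^{-1}-G),\ \tfrac i2(G^{-1}+G),\ 1\Bigr)\omega.
\end{equation}
The induced length element is \(\frac12(|G|+|G|^{-1})|\omega|\).
At any point \(p\) where \(G\) and \(\omega\) are meromorphic, the pole
order of \(\Phi\) is
\[
 m(p)=|\ord_pG|-\ord_p\omega.
\]
Since \(X\) is an immersion, \(m=0\) on \(M\). Reversing \(\nu\) replaces
\(\theta\) by \(\pi-\theta\), exchanges the zeros and poles of \(G\), and
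leaves \(Q\) unchanged.

We use the following case of \cite[Theorem 1.4]{HS23}: \emph{a complete,
two-sided capillary minimal surface of finite index immersed in
\(\mathbb R^3_+\) is conformally equivalent to a compact Riemann surface
with boundary minus finitely many points, and satisfies
\(\int_M|h|^2\,dA<\infty\).} The curvature hypotheses of that theorem hold
because the ambient space and its boundary are flat and \(M\) is minimal.
Our \(M\) is noncompact, as required there, by the maximum principle for
\(x_3\).

\section{The index bound and the classification}\label{sec:proof}

In this section \(M\) has finite index and \(\overline M\) is its
compactification. The double \(\widehat M\) of \(\overline M\) is a closed
Riemann surface of genus \(2g+b-1\), with an antiholomorphic involution
\(\tau\) fixing \(\partial\overline M\).

\begin{lemm}\label{ends}
Both \(G\) and \(\omega\) extend meromorphically to \(\widehat M\), with
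\(|G|=k\) on \(\partial\overline M\) and \(\tau^*\omega=-\bar\omega\).
Let \(w\) be a conformal coordinate centered at an end \(p\).
\begin{enumerate}
\item If \(p\) is an interior end, then \(m(p)\ge2\) and
\(x_3=-a\log|w|+H\) with \(a\ge0\).
\item If \(p\) is a boundary end and \(\overline M\) is locally
\(\{\im w\ge0\}\), then \(x_3=a\im(-1/w)+H\) with \(a>0\).
In particular, \(\omega\) has a double pole at \(p\).
\end{enumerate}
In both cases \(H\) is harmonic in a full neighborhood of \(w=0\).
\end{lemm}

These facts are standard, and we verify them in Appendix~\ref{sec:ends}.
Define
\[
 D=\sum_{p\in\overline M}|\ord_pG|\cdot p,\qquad d=\deg D.
\]
The divisor \(D\) is supported in the interior of \(\overline M\).

\begin{lemm}\label{index}
We have \(3\Ind_\theta(M)\ge2(d-g)\).
\end{lemm}

\begin{proof}
Each boundary circle of \(\overline M\) has a collar conformal to an
annulus \(\{1\le|w|<R\}\). Attaching the discs \(\{|w|<1\}\) gives a closed
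Riemann surface \(\Sigma\supset\overline M\) of genus \(g\). We compute in
a smooth conformal metric on \(\Sigma\).

By Lemma~\ref{ends}, \(\nu\) is smooth on \(\overline M\), so
\eqref{conformal-Q} is a continuous quadratic form on
\(H^1(\overline M)\). Logarithmic cutoffs at the punctures show that
\(C_c^\infty(M)\) is dense in this space. Hence \(Q\) has index
\(\Ind_\theta(M)\) on \(C^\infty(\overline M)\).

Let \(\mathcal L\) be the space of meromorphic functions \(\phi\) on
\(\Sigma\) whose poles are bounded by \(D\). Riemann's inequality gives
\begin{equation}\label{riemann}
 \dim_{\mathbb R}\mathcal L\ge2(d+1-g).
\end{equation}
For \(\phi\in\mathcal L\), define on
\(\overline M\setminus\operatorname{supp}D\)
\[
 \nu^\epsilon=\sigma(e^{\epsilon\phi}G),\qquad
 V=(V_1,V_2,V_3)=\frac{\partial\nu^\epsilon}{\partial\epsilon}
 \Big|_{\epsilon=0}=d\sigma_G(\phi G).
\]
The field \(V\) depends \(\mathbb R\)-linearly on \(\phi\), and it extends
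smoothly to \(\overline M\). Indeed, \(\phi G\) is holomorphic at a zero of
\(G\). At a pole of \(G\), the function \(\phi/G\) is holomorphic and
\(V=d\tilde\sigma_{1/G}(-\phi/G)\), where \(\tilde\sigma(w)=\sigma(1/w)\)
is smooth at \(0\). Moreover,
\begin{equation}\label{norm}
 \langle V,\nu\rangle=0,\qquad
 |V|^2=\frac{4|\phi G|^2}{(1+|G|^2)^2}=(1-\nu_3^2)|\phi|^2.
\end{equation}

A holomorphic map to the sphere is harmonic, so
\(\Delta\nu^\epsilon+|\nabla\nu^\epsilon|^2\nu^\epsilon=0\).
Differentiating at \(\epsilon=0\) shows that
\(\Delta V+|\nabla\nu|^2V\) is parallel to \(\nu\). Thus
\(\langle V,\Delta V+|\nabla\nu|^2V\rangle=0\) off
\(\operatorname{supp}D\), and on all of \(\overline M\) by continuity.
Integrating by parts in \eqref{conformal-Q} and using \eqref{norm}, we
obtain
\begin{equation}\label{key}
 \begin{aligned}
 \sum_{j=1}^3Q(V_j)
 &=\frac12\int_{\partial\overline M}
   \bigl(\partial_\mu|V|^2-|\phi|^2\,\partial_\mu(1-\nu_3^2)\bigr)\,ds\\
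 &=\frac{\sin^2\theta}2\int_{\partial\overline M}\partial_\mu|\phi|^2\,ds
  =-\sin^2\theta\int_{\Sigma\setminus\overline M}|\nabla\phi|^2\,dA.
 \end{aligned}
\end{equation}
The last equality is the divergence theorem on the attached discs.
There \(\phi\) is holomorphic, so \(\Delta|\phi|^2=2|\nabla\phi|^2\), and
\(\mu\) points into them.

Let \(W\subset C^\infty(\overline M)\) be a negative definite subspace of
dimension \(\Ind_\theta(M)\). By maximality, \(Q\ge0\) on its
\(Q\)-orthogonal complement. Let \(\mathcal L_0\) consist of those
\(\phi\in\mathcal L\) for which \(V_1,V_2,V_3\) all lie in this complement.
These are \(3\Ind_\theta(M)\) real linear conditions, so \eqref{riemann}
gives
\begin{equation}\label{count}
 \dim_{\mathbb R}\mathcal L_0\ge2(d+1-g)-3\Ind_\theta(M).
\end{equation}
By \eqref{key}, each \(\phi\in\mathcal L_0\) is constant on a disc, and
hence on \(\Sigma\). So \(\dim_{\mathbb R}\mathcal L_0\le2\), which proves
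the lemma.
\end{proof}

The first part of the next lemma is the Jorge--Meeks count~\cite{JM83},
carried out on the double.

\begin{lemm}\label{degree}
We have \(d\ge2g+b-2+2e_i+e_b\). If \(M\) is nonflat, then
\(2e_i+e_b\ge2\).
\end{lemm}

\begin{proof}
The divisor of \(\omega\) on \(\widehat M\) is \(\tau\)-invariant and has
degree \(2(2g+b-2)\). On \(\partial\overline M\) it consists of \(e_b\)
double poles, by \eqref{boundary} and Lemma~\ref{ends}. Summing over the
interior points of \(\overline M\), we find
\[
 2g+b-2+e_b=\sum_p\ord_p\omega=d-\sum_pm(p)\le d-2e_i.
\]

Now suppose that \(2e_i+e_b\le1\). Then
\(\overline M\setminus M\subset\{p\}\) for some
\(p\in\partial\overline M\). Put \(u=G/G(p)\) and
\[
 \eta=(2-u-u^{-1})\,\omega=-\frac{(u-1)^2}{u}\,\omega.
\]
This form is a linear combination of the components of \(\Phi\), so it is
holomorphic on \(M\). It is also holomorphic at \(p\), where \((u-1)^2\)
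cancels the pole of \(\omega\). Along the oriented boundary, \(|u|=1\) and
\(\omega=i\,\partial_\mu x_3\,ds=-i\sin\theta\,ds\). Cauchy's theorem gives
\[
 0=\int_{\partial\overline M}\eta
  =-i\sin\theta\int_{\partial M}|u-1|^2\,ds.
\]
So \(G\) is constant on \(\partial M\), hence on \(\widehat M\), and \(M\)
is flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
A flat surface has \(Q\ge0\), so \(M\) is nonflat. Since \(d-g\) is an
integer, Lemmas~\ref{index} and~\ref{degree} give
\[
 2g+b\le2g+b-2+2e_i+e_b\le d\le g+1.
\]
As \(b\ge1\), it follows that
\[
 g=0,\qquad b=1,\qquad d=1,\qquad 2e_i+e_b=2.
\]
After reversing \(\nu\) if necessary, \(G\) has one simple zero and no pole
on the disc \(\overline M\). Then \(z=G/k\) is a Blaschke product of degree
one. We use it to identify \(\overline M\) with \(\{|z|\le1\}\).

Suppose that \(\partial M\) is compact. Then \(e_b=0\) and there is a
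single interior end \(p\). Lemma~\ref{ends} gives \(m(p)\ge2\) and
\(\ord_p\omega\ge-1\). Thus \(\ord_pG\ne0\), that is, \(p=0\). For some
\(a\ge0\), the function \(x_3+a\log|z|\) is harmonic on the disc with zero
boundary values. Hence \(x_3=-a\log|z|\), \(a>0\), and
\[
 G=kz,\qquad \omega=-a\,\frac{dz}z,\qquad 0<|z|\le1.
\]
These are the Weierstrass data of a catenoid truncation.

Suppose that \(\partial M\) is noncompact. Then \(e_i=0\) and there are two
ends \(p_1,p_2\) on the unit circle. Apply Lemma~\ref{ends} with
\(w=i(p_j-z)/(p_j+z)\). It gives \(a_1,a_2>0\) such that
\[
 x_3=\re\sum_{j=1}^2a_j\frac{p_j+z}{p_j-z},
\]
because the difference of the two sides is harmonic on the closed disc and
vanishes on the circle. Since \(m(0)=0\) and \(G(0)=0\), the form
\(\omega\) vanishes at \(0\). This says that \(a_1/p_1+a_2/p_2=0\), so
\(a_1=a_2\) and \(p_2=-p_1\).

A rotation about the vertical axis multiplies \(G\) by a unimodular
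constant. After such a rotation and a dilation, \(p_1=1\) and
\(2a_1=\sin\theta\). Put \(z=\tanh\frac\zeta2\) with
\(|\im\zeta|\le\frac\pi2\), and let \(c=-\cos\theta\). Then
\(x_3=\sin\theta\,\re\cosh\zeta\) and \(k^{\mp1}\sin\theta=1\pm c\), so
\[
 \begin{gathered}
 \omega=\sin\theta\sinh\zeta\,d\zeta,\\
 G^{-1}\omega=(1+c)(\cosh\zeta+1)\,d\zeta,\qquad
 G\omega=(1-c)(\cosh\zeta-1)\,d\zeta.
 \end{gathered}
\]
By \eqref{weierstrass}, up to a horizontal translation,
\[
 X=\re\bigl(\zeta+c\sinh\zeta,\ i(c\zeta+\sinh\zeta),\
            \sin\theta\cosh\zeta\bigr).
\]
With \(\zeta=s-it\), this is \eqref{hairpin}.

Finally, if \(-1<c<0\), then \(s+c\sinh s\) is positive for small \(s>0\)
and negative for large \(s\). At a positive zero \(s_0\) we have
\(X_c(s_0,0)=X_c(-s_0,0)\). So if \(X\) is injective, then
\(c=|\cos\theta|\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Return to the proof of Lemma~\ref{index}, and let
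\(\phi=\alpha+i\beta\in\mathcal L_0\), with \(\alpha,\beta\) real constants.
Since \(\nu_3=\tanh\log|G|\), we have \(V_3=\alpha f\) with
\(f=1-\nu_3^2\). Each \(Q(V_j)\) is nonnegative and their sum is zero by
\eqref{key}, so \(Q(V_3)=0\). By the Cauchy--Schwarz inequality, \(V_3\) is
then \(Q\)-orthogonal to the complement of \(W\), as well as to \(W\).
Hence \((\Delta+|\nabla\nu|^2)V_3=0\).

On the other hand, \(\Delta\nu_3=-|\nabla\nu|^2\nu_3\) and
\(|\nabla\nu_3|^2=\frac12|\nabla\nu|^2f\) give
\[
 (\Delta+|\nabla\nu|^2)f=2|\nabla\nu|^2\nu_3^2.
\]
This does not vanish identically, because \(G\) is nonconstant. So
\(\alpha=0\) and \(\dim_{\mathbb R}\mathcal L_0\le1\). Now \eqref{count}
gives \(3\Ind_\theta(M)\ge2(d-g)+1\), and Lemma~\ref{degree} completes the
proof.
\end{proof}

\appendix
\section{The Weierstrass data at the ends}\label{sec:ends}

\begin{proof}[Proof of Lemma~\ref{ends}]
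Schwarz reflection, through \(x_3\circ\tau=-x_3\) and
\(G\circ\tau=k^2/\overline G\), extends \(x_3\) harmonically and \(G\)
meromorphically to \(\widehat M\) minus the ends and their mirror images.
The spherical area of \(G|_M\), counted with multiplicity, is
\(\frac12\int_M|h|^2\,dA<\infty\). The area on the mirror half is finite
too, because \(w\mapsto k^2/\bar w\) is a diffeomorphism of the sphere. By
Picard's theorem, an essential singularity would make the area infinite.
So \(G\) is meromorphic on \(\widehat M\), and \(|G|=k\) on
\(\partial\overline M\) by continuity.

At an interior end, the stated form of \(x_3\) is B\^ocher's theorem for
positive harmonic functions on a punctured disc. At a boundary end, write
\(w=re^{it}\). The reflected height is odd and harmonic on a punctured
disc, so
\[
 x_3=\sum_{n\ge1}c_n(r)\sin nt,\qquad
 c_n(r)=\frac2\pi\int_0^\pi x_3\sin nt\,dt=A_nr^{-n}+B_nr^n.
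\]
For \(0\le t\le\pi\) we have \(x_3\ge0\) and \(|\sin nt|\le n\sin t\).
Hence \(|c_n(r)|\le nc_1(r)=O(r^{-1})\) as \(r\to0\). Thus \(A_n=0\) for
\(n\ge2\), which gives the stated form with \(a=A_1\ge0\). In particular,
\(\omega=2\partial x_3\) is meromorphic on \(\widehat M\) and
\(\tau^*\omega=-\bar\omega\).

Near an end \(p\), the length element is comparable to
\(|w|^{-m(p)}|dw|\), so completeness gives \(m(p)\ge1\). At a boundary end
\(\ord_pG=0\), so \(\omega\) has a pole and \(a>0\). At an interior end,
suppose that \(m(p)=1\). Then \(\Phi\) has a simple pole with residue
\(v\in\mathbb C^3\setminus\{0\}\). Since \(X\) is single-valued,
\(\re(2\pi iv)=0\), so \(v\) is real. But \(\sum_j\Phi_j^2=0\) gives
\(\sum_jv_j^2=0\), which is impossible. Hence \(m(p)\ge2\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM26} M.~Batista and M.~B.~Martins,
\emph{Morse index, topology, and ends of minimal surfaces with noncompact
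free boundary}, arXiv:2609.29723.

\bibitem{CMS26} M.~P.~Cavalcante, A.~Mendes, and I.~R.~dos Santos,
\emph{Index estimates for complete noncompact free boundary minimal
surfaces}, arXiv:2609.27651.

\bibitem{CFP15} J.~Chen, A.~Fraser, and C.~Pang,
\emph{Minimal immersions of compact bordered Riemann surfaces with free
boundary}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2487--2507.

\bibitem{CG26} O.~Chodosh and M.~Gianocca,
\emph{Minimal hypersurfaces of Morse index one}, arXiv:2607.27444.

\bibitem{CM23} O.~Chodosh and D.~M\'aximo,
\emph{On the topology and index of minimal surfaces II},
J. Differential Geom. \textbf{123} (2023), 431--459.

\bibitem{HS23} H.~Hong and A.~B.~Saturnino,
\emph{Capillary surfaces: stability, index and curvature estimates},
J. Reine Angew. Math. \textbf{803} (2023), 233--265; arXiv:2105.12662.

\bibitem{JM83} L.~P.~Jorge and W.~H.~Meeks III,
\emph{The topology of complete minimal surfaces of finite total Gaussian
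curvature}, Topology \textbf{22} (1983), 203--221.

\bibitem{Li26} J.~Li,
\emph{Free boundary minimal hypersurfaces of Morse index one in Euclidean
half-space}, arXiv:2610.28824.

\bibitem{LR89} F.~J.~L\'opez and A.~Ros,
\emph{Complete minimal surfaces with index one and stable constant mean
curvature surfaces}, Comment. Math. Helv. \textbf{64} (1989), 34--43.

\bibitem{Lu26} C.~Lu,
\emph{Index-one capillary minimal hypersurfaces in \(\mathbb R^n_+\)},
arXiv:2610.24878.

\bibitem{Ros06} A.~Ros,
\emph{One-sided complete stable minimal surfaces},
J. Differential Geom. \textbf{74} (2006), 69--92.

\bibitem{RV95} A.~Ros and E.~Vergasta,
\emph{Stability for hypersurfaces of constant mean curvature with free
boundary}, Geom. Dedicata \textbf{56} (1995), 19--33.

\bibitem{Schoen83} R.~Schoen,
\emph{Uniqueness, symmetry, and embeddedness of minimal surfaces},
J. Differential Geom. \textbf{18} (1983), 791--809.

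\end{thebibliography}
\end{document}
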